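\documentclass[12pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\II}{\mathrm{II}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cK}{\mathcal K}
\newcommand{\eps}{\varepsilon}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\DeclareMathOperator{\dv}{div}

\title[Geodesic necks for biharmonic maps]{Geodesic necks and energy loss for biharmonic maps from non-collapsed 4-manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study extrinsic and intrinsic biharmonic maps of bounded energy from non-collapsed closed 4-manifolds, assuming only a lower bound on the Ricci curvature. We show that the necks converge to geodesics, and we compute their length and energy. For homogeneous targets both vanish, so the energy identity and the no neck property hold. For general targets the neck term cannot be omitted: every non-collapsed degenerating sequence of Einstein 4-manifolds has a subsequence carrying extrinsic, and also intrinsic, biharmonic maps into a fixed closed manifold for which both properties fail. This extends and corrects the quantization theorem of Chen and Zhu.
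\end{abstract}

\maketitle

\section{Introduction}

Biharmonic maps are critical in dimension four, and a sequence of them with bounded energy may develop bubbles. When the domains vary, the domains may develop bubbles too. This paper describes what happens on the necks between the bubbles.

Let $N\subset\R^K$ be a closed connected submanifold and let $(M,g)$ be a closed connected Riemannian 4-manifold. For $u:M\to N$, write $\tau(u)$ for the tension field and set
\[
H(u)=\int_M|\Delta u|^2,\qquad T(u)=\int_M|\tau(u)|^2,\qquad E(u)=\int_M|\nabla^2u|^2+|\nabla u|^4 .
\]
A smooth map is \emph{extrinsic biharmonic} if it is critical for $H$, and \emph{intrinsic biharmonic} if it is critical for $T$. The word biharmonic alone covers both cases.

A sequence satisfies the \emph{energy identity} if its energy converges to the sum of the energies of the weak limit and the bubbles. It has the \emph{no neck property} if its oscillation on the necks tends to zero. On Euclidean domains the first was proved in \cite{HM,WZ,LR} and the second in \cite{LiuYin}. Chen and Zhu \cite{CZ} proved both for smoothly converging Riemannian domains. Their main theorem \cite[Theorems 1.2, 4.10 and 4.11]{CZ} asserts both, for every target, on non-collapsed degenerating Einstein 4-manifolds. By contrast, harmonic maps from degenerating Riemann surfaces can lose energy along geodesic necks \cite{Pa,Zhu,CLW}.

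We drop the Einstein condition and all upper and integral curvature bounds. Let $\mathcal M(D,v)$ be the class of closed connected 4-manifolds with
\[
\mathrm{Ric}\ge-3,\qquad \mathrm{diam}\le D,\qquad \mathrm{vol}\ge v>0 .
\]
Consider biharmonic maps $u_j:M_j\to N$ with $M_j\in\mathcal M(D,v)$. The \emph{bubble-neck decomposition}, constructed in Section \ref{sec:blow}, is indexed by a finite rooted tree. A vertex $\nu$ carries points $x_j^\nu$ and scales $\lambda_j^\nu$, with $\lambda_j^\nu=1$ at the root. The spaces $(M_j,(\lambda^\nu_j)^{-2}g_j,x_j^\nu)$ converge to a Ricci limit space $X^\nu$. Away from finitely many points, the maps converge to a weakly biharmonic map $\omega^\nu:X^\nu\to N$. At the root this is the weak limit. The other $\omega^\nu$ are the bubbles, some of which may be constant.

If $\nu'$ is the parent of $\nu$ and $\rho=d(\cdot,x_j^\nu)$, the neck between them is
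\[
\cN_j^\nu(\kappa)=\{\kappa\lambda_j^\nu\le\rho\le\lambda_j^{\nu'}/\kappa\},\qquad \kappa\gg1 .
\]
Let $G$ be the positive Green's function with pole $x_j^\nu$, and let $\chi$ be a cut-off function around $x_j^\nu$ at the scale $(\lambda_j^\nu\lambda_j^{\nu'})^{1/2}$; see Section \ref{sec:pre}. We define the \emph{modulus} and the \emph{flux} of the neck, and a radial parameter on it, by
\[
L_j^\nu=\int_{\cN_j^\nu(1)}G^2,\qquad
\alpha_j^\nu=\Big|\int_{M_j}\tau(u_j)\Delta\chi\Big|,\qquad
t_j^\nu(x)=\int_{\{\lambda_j^\nu\le\rho\le\rho(x)\}}G^2 .
\]
The modulus is comparable to $\log(\lambda_j^{\nu'}/\lambda_j^\nu)$. On the cone $\R^4/\Gamma$ the ratio of the two is $|\Gamma|/(8\pi^2)$.

\begin{thm}\label{thm:main}
Let $M_j\in\mathcal M(D,v)$, and let $u_j:M_j\to N$ be extrinsic (or intrinsic) biharmonic maps with $H(u_j)\le\Lambda$. A subsequence has a bubble-neck decomposition whose necks contain no further bubbles, that is,
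\begin{equation}\label{eq:complete}
\lim_{\kappa\to\infty}\limsup_{j\to\infty}\sup_{\cN^\nu_j(\kappa)}\big(\rho|\nabla u_j|+\rho^2|\Delta u_j|\big)=0,
\end{equation}
and for which the following hold.

\smallskip
\noindent\textbf{Generalized energy identity:}
\begin{equation}\label{eq:identity}
\lim_{j\to\infty}H(u_j)=\sum_\nu H(\omega^\nu)+\sum_{\nu\ne\mathrm{root}}\lim_{j\to\infty}(\alpha_j^\nu)^2L_j^\nu .
\end{equation}
Also $\int|\nabla u_j|^4\to\sum_\nu\int|\nabla\omega^\nu|^4$. If the $M_j$ are Einstein, then \eqref{eq:identity} holds with $E$ in place of $H$ as well.

\smallskip
\noindent\textbf{Geodesic necks:} Fix a non-root vertex $\nu$, a number $b>0$, numbers $\kappa_j\to\infty$ and points $y_j\in\cN^\nu_j(\kappa_j)$. There are unit speed geodesics $\gamma_j$ of $N$ such that
\[
\sup\Big\{d\big(u_j(x),\gamma_j(\alpha_j^\nu t_j^\nu(x))\big):x\in\cN^\nu_j(\kappa_j),\ \alpha_j^\nu|t^\nu_j(x)-t^\nu_j(y_j)|\le b\Big\}\to0 .
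\]
If $\ell^\nu=\lim_j\alpha_j^\nu L_j^\nu$ is finite, a geodesic of length $\ell^\nu$ joins the limit of $\omega^\nu$ at infinity to the value of $\omega^{\nu'}$ at the point where the bubble is attached.
\end{thm}

In the intrinsic case we call $N$ \emph{homogeneous} if its isometry group is transitive. In the extrinsic case we require a transitive group of rigid motions of $\R^K$, as for round spheres and the standard embeddings of Grassmannians and compact matrix groups.

\begin{thm}\label{thm:hom}
If $N$ is homogeneous, then in Theorem \ref{thm:main} we have $\alpha_j^\nu\le C(\lambda_j^\nu/\lambda_j^{\nu'})^{1/4}$ for large $j$. Hence the energy identity and the no neck property hold on $\mathcal M(D,v)$.
\end{thm}

The volume bound is needed even for $N=S^1$. The biharmonic maps $e^{\sqrt{-1}jx}$ on the flat tori $S^1\times j^{-4/3}\mathbb T^3$ have constant, evenly spread energy and converge nowhere.

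Our last theorem shows that the neck term in \eqref{eq:identity} occurs along every Einstein degeneration.

\begin{thm}\label{thm:fail}
Let $M_j\in\mathcal M(D,v)$ be Einstein manifolds with $\sup_{M_j}|\mathrm{Rm}|\to\infty$. After passing to a subsequence, the following hold.
\begin{itemize}
\item[(a)] There is a closed manifold $N$ such that, for every embedding $N\subset\R^K$, there are extrinsic biharmonic maps $u_j:M_j\to N$ with $\sup_jE(u_j)<\infty$ for which the last sum in \eqref{eq:identity} is positive.
\item[(b)] There are a torus $N$ with a smooth metric and intrinsic biharmonic maps $u_j:M_j\to N$ with the same properties.
\end{itemize}
In both cases the energy identity and the no neck property fail.
\end{thm}

If the curvatures stay bounded, the metrics subconverge smoothly and \cite[Theorem 4.3]{CZ} applies. So, along a non-collapsed sequence of Einstein 4-manifolds, \emph{the energy identity holds for all targets if and only if the curvatures are uniformly bounded}. The same is true of the no neck property. Theorem \ref{thm:fail} applies, for example, to the Ricci-flat K3 surfaces of the Kummer construction. Our targets have infinite fundamental group, and we do not classify the targets for which energy can be lost.

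Theorem \ref{thm:fail} contradicts the main theorem of \cite{CZ}, so we locate the discrepancy. All references to \cite{CZ} are to the arXiv version. The Poho\v zaev identity in \cite[\S6.2]{CZ} has the form $cA(ct)-A(t)=P(t)/t$ with $c>1$. Integrating the left side over $[r,cr]$ gives $\int_{cr}^{c^2r}A-\int_r^{cr}A$. The formula used there keeps the factor $c$ in front of the first integral, and the radial estimate in \cite[\S6.3]{CZ} depends on that factor. Without it, the identity says only that the Poho\v zaev quantity $tA(t)$ is almost constant, and the constant need not vanish. The biharmonic maps $|x|^{\sqrt{-1}a}$ from annuli in $\R^4/\Gamma$ to $S^1$ illustrate this. The non-degenerating results of \cite{CZ} do not use this step.

A lower Ricci bound provides no good coordinates on a neck. We therefore replace the three circle and Poho\v zaev arguments by Green's formula. It shows that $\tau(u)$ is close to a slowly varying vector times $G$. The main estimate says that this vector is parallel along the neck up to errors of fourth order. For homogeneous targets Noether's conservation law then makes it negligible. Conservation laws play a similar role in \cite{WZs,BR}.

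The reason behind Theorem \ref{thm:fail} is that a bubble on an ALE space cannot shrink freely, so it can hold one end of a geodesic in place. For (a) we minimize in varying homotopy classes, as Li and Wang \cite{LW} did for $\alpha$-harmonic maps. For (b) we solve a linear equation and then adapt the target metric to the solution.

Section \ref{sec:pre} contains preliminaries, and Section \ref{sec:neck} the neck analysis. Theorems \ref{thm:main} and \ref{thm:hom} are proved in Section \ref{sec:blow}. Section \ref{sec:geo} prepares the proof of Theorem \ref{thm:fail}, which is given in Sections \ref{sec:ext} and \ref{sec:int}. Two geometric lemmas are proved in the appendix.

\section{Preliminaries}\label{sec:pre}

\subsection{Non-collapsed manifolds with Ricci curvature bounded below}

Let $M\in\mathcal M(D,v)$ and $x_0\in M$. Write $\rho=d(\cdot,x_0)$, $B_s=B_s(x_0)$ and $A(s,t)=\{s\le\rho\le t\}$. Until the end of Section \ref{sec:blow}, constants depend only on $D,v,N,\Lambda$ unless indicated. Fix $r_0\le1$ smaller than a quarter of the diameter of every manifold in the class. We use the following known facts.

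\begin{itemize}
\item[(G1)] For $s\le D$ we have $C^{-1}s^4\le|B_s|\le Cs^4$. The Poincar\'e and Sobolev inequalities hold uniformly.

\item[(G2)] For $s\le1$ there is a smooth $\chi_s:M\to[0,1]$, equal to $1$ on $B_s$ and supported in $B_{2s}$, with $s|\nabla\chi_s|+s^2|\Delta\chi_s|\le C$ \cite{CC1}.

\item[(G3)] Let $G(x,y)$ be the mean zero Green's function plus a large constant depending on $D,v$. Thus $\phi(x)=|M|^{-1}\int\phi-\int G(x,\cdot)\Delta\phi$. The heat kernel and gradient estimates of \cite{LY} give
\[
C^{-1}d(x,y)^{-2}\le G(x,y)\le Cd(x,y)^{-2},\qquad|\nabla G(x,y)|\le Cd(x,y)^{-3}.
\]

\item[(G4)] There is $C_0\ge2$ such that, for $s\le r_0$, any two points of $A(s,2s)$ are joined in $A(s/C_0,C_0s)$ by a curve of length at most $C_0s$. This follows from (G1); see \cite{Ko}.

\item[(G5)] Rescalings of manifolds in the class by factors at least $1$ subconverge in the pointed measured Gromov--Hausdorff sense \cite{CC2}. Along such a sequence, functions bounded in $W^{1,2}$ on balls subconverge strongly in $L^2$ and weakly in $W^{1,2}$. If their Laplacians are also bounded in $L^2$, then the Laplacians converge weakly, the functions converge strongly in $W^{1,2}$ on smaller balls, and inner products of their gradients converge strongly in $L^1$ there. Compactly supported Lipschitz functions on the limit are strong $W^{1,2}$ limits of such functions. See \cite{Ho,AH}.
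\end{itemize}

Applying Green's formula to $\chi_{s/2}\phi$ gives, for $s\le1$,
\begin{align}
|\nabla\phi(x_0)|&\le Cs^{-2}\|\nabla\phi\|_{L^2(B_s)}+Cs\sup_{B_s}|\Delta\phi|,\label{eq:L1}\\
|\phi(x_0)|&\le Cs^{-2}\|\phi\|_{L^2(B_s)}+Cs\sup_{B_s}|F_1|+Cs^2\sup_{B_s}|F_2|\quad\text{if }\Delta\phi=\dv F_1+F_2.\label{eq:L2}
\end{align}
For \eqref{eq:L1} one first subtracts the mean of $\phi$ on $B_s$ and uses the Poincar\'e inequality.

\subsection{Biharmonic maps}

Let $\II$ be the second fundamental form of $N$, and let $\nabla^u$ be the connection on $u^*TN$. Write $u_a$ for derivatives in an orthonormal frame, with summation over $a$. Then $\Delta u=\tau+\II(u_a,u_a)$. The Lagrangian is $|\tau|^2+\sigma|\II(u_a,u_a)|^2$, where $\sigma=1$ in the extrinsic case and $\sigma=0$ in the intrinsic case. Its first variation along a section $V$ of $u^*TN$ gives
\begin{multline}\label{eq:var}
\int\big\la\tau,\mathrm{tr}(\nabla^u)^2V+R^N(V,u_a)u_a\big\ra\\
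+\sigma\int\big\la\Delta u-\tau,\,2\II(\nabla^u_aV,u_a)+(\nabla_V\II)(u_a,u_a)\big\ra=0 .
\end{multline}
We write this as
\begin{equation}\label{eq:JZ}
\int\la J,\nabla^uV\ra=\int\la Z,V\ra,\qquad J=\nabla^u\tau+O(|\nabla u|^3),\quad Z=R^N(\tau,u_a)u_a+O(|\nabla u|^4).
\end{equation}
In $\R^K$ we have $\dv J=-Z+\II(u_a,J_a)$ and $\nabla\tau=\nabla^u\tau+\II(du,\tau)$. Moreover
\[
\II(u_a,\nabla^u_a\tau)=\dv\II(du,\tau)-\II(\tau,\tau)+O(|\nabla u|^2|\tau|).
\]
Hence
\begin{equation}\label{eq:sys}
\Delta\tau=\dv F_1+F_2,\qquad|F_1|\le C|\nabla u|(|\tau|+|\nabla u|^2),\quad|F_2|\le C(|\tau|^2+|\nabla u|^4).
\end{equation}
Here $F_2$ is a smooth function of $u$, $\tau$ and the products $\la\nabla u^k,\nabla u^l\ra$, and $F_1$ is a combination of the $\nabla u^k$ with such coefficients. On a limit space, a map is called weakly biharmonic if, away from a finite set, it is locally Lipschitz, has locally bounded Laplacian, has $\tau\in W^{1,2}_{loc}$, and solves \eqref{eq:sys} weakly.

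Set $f=|\nabla u|+|\Delta u|^{1/2}$. If $H(u)\le\Lambda$, then $\int|\nabla u|^2=-\int\la u,\Delta u\ra\le C$. Bochner's formula and the Sobolev inequality give
\begin{equation}\label{eq:bound}
E(u)+\int_Mf^4\le C .
\end{equation}

\begin{lem}[$\eps$-regularity]\label{lem:eps}
There is $\eps_0>0$ such that, if $u$ is biharmonic, $s\le1$ and $\eta=\|f\|_{L^4(B_s)}\le\eps_0$, then $sf(x_0)\le C\eta$.
\end{lem}

\begin{proof}
Assume $\eta>0$. Let $y$ maximize $(s-\rho)f$ on $B_s$, and put $m=f(y)$ and $s'=(s-\rho(y))/2$. Then $f\le2m$ on $B_{s'}(y)$. For $0<b\le\min(1,s'm)$, apply \eqref{eq:L1} to $u$ and \eqref{eq:L2} to $\tau$ on $B_{b/m}(y)$. This gives
\[
|\nabla u(y)|\le C(\eta/b+b)m,\qquad|\tau(y)|\le C(\eta^2/b^2+b)m^2 .
\]
Thus $1\le C_1(\eta/b+\sqrt b)$. This is false for $b=4C_1\eta$ if $\eps_0$ is small. Hence $s'm<4C_1\eta$, and $sf(x_0)\le2s'm\le8C_1\eta$.
\end{proof}

\section{Neck analysis under a lower Ricci bound}\label{sec:neck}

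Let $u:M\to N$ be biharmonic with $H(u)\le\Lambda$. Fix $R=2^nr\le r_0$ with $n$ even. Write $G=G(\cdot,x_0)$ and
\begin{gather*}
e=\rho|\nabla u|+\rho^2|\Delta u|,\qquad\beta(s)=(r/s)^{1/4}+(s/R)^{1/4},\qquad t(s)=\int_{A(r,s)}G^2,\\
s_k=2^kr,\qquad\beta_k=\beta(s_k),\qquad\alpha=\Big|\int\tau\Delta\chi_{s_{n/2}}\Big| .
\end{gather*}
By (G1) and (G3), $C^{-1}\le t(s_{k+1})-t(s_k)\le C$.

\begin{prop}\label{prop:neck}
There is $\eps>0$ with the following property. Suppose that $\rho f\le\eps$ on $A(r,R)$. Let $k<l$ satisfy $\beta_k,\beta_l\le\eps$, and put $\Omega=A(s_k,s_l)$ and $\delta=\alpha+\beta_k+\beta_l$. Then:
\begin{itemize}
\item[(a)] $\alpha^2n\le C$, and $e\le C(\alpha+\beta(\rho))$ on $\Omega$;
\item[(b)] $\big|\int_\Omega|\Delta u|^2-\alpha^2\int_\Omega G^2\big|+\int_\Omega|\nabla u|^4\le C\delta$;
\item[(c)] if $\alpha\int_\Omega G^2\le b$, there is a unit speed geodesic $\gamma$ with $d\big(u,\gamma(\alpha t(\rho))\big)\le C_b\delta$ on $\Omega$.
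\end{itemize}
\end{prop}

In the proof the constants do not depend on $\eps$, which is decreased finitely many times.

\subsection{The leading term}

Let $w(s,s')=\max(s/s',s'/s)$, and define
\[
\bar m(s)=\max_{x\in A(r,R)}e(x)\,w(s,\rho(x))^{-1/4},\qquad m=\bar m+\beta .
\]
Then $e\le\bar m(\rho)\le2\eps$. Each of $\bar m,\beta,m$ changes by at most a factor $w(s,s')^{1/4}$ between $s$ and $s'$. Set
\[
a(s)=-\int_{B_s}F_2\in\R^K,\qquad\Theta(x)=-\int_MG(x,y)G(y)\,dy .
\]
By (G1) and (G3),
\begin{equation}\label{eq:Theta}
|\nabla\Theta|\le C/\rho,\qquad\Theta=t(\rho)+\mathrm{const}+O(1)\quad\text{on }A(r,R).
\end{equation}
For the second statement, note that $B_{2\rho(x)}$ contributes $O(1)$ to $\Theta(x)$, and that $|G(x,y)-G(y)|\le C\rho(x)\rho(y)^{-3}$ outside this ball.

\begin{lem}\label{lem:lead}
For $s,s'\in[r,R]$ we have $|a(s)-a(s')|\le Cm(s)^2w(s,s')^{1/2}$. On $A(4r,R/4)$,
\begin{equation}\label{eq:lead}
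\rho^2|\tau-a(\rho)G|+\rho^2|\Delta u-a(\rho)G|+\rho|\nabla u-a(\rho)\nabla\Theta|\le Cm(\rho)^2 .
\end{equation}
\end{lem}

\begin{proof}
On $A(r,R)$ we have
\begin{equation}\label{eq:F}
\rho^3|F_1|+\rho^4|F_2|\le Ce^2\le Cm(s)^2w(s,\rho)^{1/2}.
\end{equation}
This proves the first claim. Now let $s=\rho(x)\in[2r,R/2]$. Green's formula gives
\begin{multline*}
\tau(x)-a(s)G(x)=\frac1{|M|}\int_M\tau+\int_M\nabla_yG(x,y)\cdot F_1\\
-\int_{B_s}\big(G(x,y)-G(x,x_0)\big)F_2-\int_{M\setminus B_s}G(x,y)F_2 .
\end{multline*}
For $\rho(y)\le s/2$ we have $|G(x,y)-G(x,x_0)|\le C\rho(y)s^{-3}$. Summing \eqref{eq:F} over dyadic annuli, we find that $A(r,R)$ contributes at most $Cm(s)^2s^{-2}$ to the last three integrals.

By \eqref{eq:bound}, $\|F_1\|_{L^{4/3}(M)}+\|F_2\|_{L^1(M)}\le C$. So $B_r$ contributes at most $Crs^{-3}$, while $M\setminus B_R$ and the mean of $\tau$ contribute at most $CR^{-2}$. Both are bounded by $C\beta(s)^2s^{-2}$. Since $|\Delta u-\tau|\le C|\nabla u|^2$, this bounds the first two terms of \eqref{eq:lead} on $A(2r,R/2)$.

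For $s\in[4r,R/4]$ we use
\[
\nabla u(x)-a(s)\nabla\Theta(x)=-\int_M\nabla_xG(x,y)\,(\Delta u-a(s)G)(y)\,dy .
\]
On $A(2r,R/2)$ we now know that $|\Delta u-a(s)G|\le Cm(s)^2w(s,\rho)^{1/2}\rho^{-2}$. This region therefore contributes at most $Cm(s)^2/s$. Since $\|\Delta u\|_{L^2}+|a(s)|\le C$, the rest contributes at most $C(r^2s^{-3}+R^{-1})\le C\beta(s)^2/s$.
\end{proof}

\begin{lem}\label{lem:dom}
If $\eps$ is small, then $m(s)\le C(|a(s)|+\beta(s))$ for $s\in[r,R]$.
\end{lem}

\begin{proof}
Let $x$ realize the maximum defining $\bar m(s)$, and put $s'=\rho(x)$. Then $\bar m(s')=e(x)$. If $\beta(s')\ge e(x)$, then $\bar m(s)\le\beta(s)$ and we are done.

Otherwise $m(s')\le2e(x)\le4\eps$. In particular $s'/r$ and $R/s'$ are large, and \eqref{eq:lead} gives $|a(s')|\ge C^{-1}e(x)$. Let $w_0>1$, and take $\eps$ small in terms of $w_0$. By Lemma \ref{lem:lead}, every $y$ with $w(s',\rho(y))\le w_0$ satisfies
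\[
|a(\rho(y))|\ge c\,e(x),\qquad e(y)\ge c\,e(x),
\]
where $c>0$ is independent of $w_0$. Fix $w_0$ with $cw_0^{1/4}>1$.

If $w(s,s')>w_0$, choose $y$ with $\rho(y)$ between $s'$ and $s$ and $w(s',\rho(y))=w_0$. Then $e(y)w(s,\rho(y))^{-1/4}>\bar m(s)$, which is impossible. So $w(s,s')\le w_0$, and $|a(s)|\ge c\,e(x)\ge c\,\bar m(s)$.
\end{proof}

\subsection{An almost parallel flux vector}

From now on we use only indices with $\beta_k\le\eps$. They form an interval around $n/2$. Choose $x_k$ with $\rho(x_k)=s_k$, and put $p_k=u(x_k)$, $a_k=a(s_k)$ and $m_k=m(s_k)\le3\eps$. Since $\int G\Delta\chi_s=-1+O(s^4)$, Lemma \ref{lem:lead} gives
\begin{equation}\label{eq:flux}
-\int\tau\Delta\chi_{s_k}=a_k+O(m_k^2),\qquad|a_k|\le Cm_k .
\end{equation}

\begin{lem}\label{lem:par}
There are vectors $\xi_k\in T_{p_k}N$ such that $\xi_k=a_k+O(m_k^2)$ and
\[
\exp_{p_k}^{-1}p_{k+1}=\big(\Theta(x_{k+1})-\Theta(x_k)\big)\xi_k+O(m_k^2),\qquad\xi_{k+1}=P_k\xi_k+O(m_k^4).
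\]
Here $P_k$ is parallel transport along the short geodesic from $p_k$ to $p_{k+1}$.
\end{lem}

\begin{proof}
Write $s=s_k$ and $m=m_k$, and work on $A(s/C_0,4C_0s)$. Integrating \eqref{eq:lead} along the curves of (G4) gives
\[
u-p_k=(\Theta-\Theta(x_k))a_k+O(m^2).
\]
So $y=\exp_{p_k}^{-1}u\in T_{p_k}N\subset\R^K$ is defined, and
\[
y=(\Theta-\Theta(x_k))a_k+O(m^2),\qquad dy=a_k\,d\Theta+O(m^2/s).
\]
The leading terms of $y$, $dy$, $du$ and $\tau$ are all multiples of $a_k$. Hence
\[
|y\wedge dy|\le Cm^3/s,\qquad|Z|\le Cm^4/s^4 .
\]

Transport an orthonormal basis of $T_{p_k}N$ along radial geodesics, and let $(e_i)$ be the pull-back of this frame by $u$. In normal coordinates the connection form of the frame is $O(|y|)$ and vanishes on the radial vector $y$. Therefore
\begin{equation}\label{eq:frame}
|\nabla^ue_i|\le C|y\wedge dy|\le Cm^3/s .
\end{equation}
The Caccioppoli inequality for \eqref{eq:sys} gives $\int_{A(s,4s)}|\nabla\tau|^2\le Cm^2s^{-2}$. Thus
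\begin{equation}\label{eq:J}
\int_{A(s,4s)}|\nabla\tau|+|J|\le Cms .
\end{equation}
Define
\[
\xi_k=\sum_i\Big(\int\la J(\nabla\chi_s),e_i\ra\Big)e_i(x_k).
\]
Replacing $J$ by $\nabla\tau$, and $e_i$ by the constant vector $e_i(x_k)$, changes the integral by $O(m^2)$. So by \eqref{eq:flux}, $\xi_k$ is the tangential part of $a_k$ up to $O(m^2)$. The normal part of $a_k$ is $O(m^2)$ by \eqref{eq:lead}, because $\tau(x_k)\in T_{p_k}N$. This proves the first two assertions.

Test \eqref{eq:JZ} with $V=(\chi_{2s}-\chi_s)e_i$. By \eqref{eq:frame}, \eqref{eq:J} and the bound for $Z$,
\[
\int\la J(\nabla\chi_{2s}),e_i\ra=\la\xi_k,e_i(x_k)\ra+O(m^4).
\]
The frame $(e'_i)$ used for the index $k+1$ also satisfies \eqref{eq:frame}. By (G4), the orthogonal matrix $\la e_i,e'_l\ra$ is then constant on $A(2s,4s)$ up to $O(m^3)$. We may therefore replace $e_i'$ by $e_i$ in the definition of $\xi_{k+1}$, with an error $O(m^4)$. This gives
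\[
\xi_{k+1}=\sum_i\la\xi_k,e_i(x_k)\ra e_i(x_{k+1})+O(m^4)=P_k\xi_k+O(m^4).\qedhere
\]
\end{proof}

\subsection{Energy and shape of the neck}

\begin{proof}[Proof of Proposition \ref{prop:neck}]
Put $z_i=|\xi_i|\le C\eps$ and $A_i=A(s_i,s_{i+1})$. Lemmas \ref{lem:dom} and \ref{lem:par} give
\[
m_i\le C(z_i+\beta_i),\qquad|z_{i+1}-z_i|\le C(z_i^4+\beta_i^4).
\]
By \eqref{eq:lead}, $z_i\le C(\|\Delta u\|_{L^2(A_i)}+\beta_i^2)$. Hence $\sum z_i^2\le C$.

Let $\bar z_i$ be the maximum of $z$ over the indices between $n/2$ and $i$. Summing the differences gives $|z_i-z_{n/2}|\le C\bar z_i^2+C\beta_i^4$. Since $\beta$ increases away from the middle index, also $\bar z_i\le z_{n/2}+C\bar z_i^2+C\beta_i^4$. For small $\eps$ it follows that $\bar z_i\le2z_{n/2}+C\beta_i^4$. By \eqref{eq:flux}, $\alpha=z_{n/2}+O(m_{n/2}^2)$. Consequently
\begin{equation}\label{eq:const}
|z_i-\alpha|\le C(\alpha^2+\beta_i^2),\qquad m_i\le C(\alpha+\beta_i).
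\end{equation}
Together with $\sum z_i^2\le C$, this proves (a).

By \eqref{eq:lead} and \eqref{eq:const},
\[
\int_{A_i}|\Delta u|^2=\alpha^2\int_{A_i}G^2+O(\alpha^3+\beta_i^3),\qquad\int_{A_i}|\nabla u|^4\le C(\alpha^4+\beta_i^4).
\]
Summing over $i$ and using $\alpha^2n\le C$ proves (b).

For (c), let $I$ be the interval of indices $i\in[k,l]$ with $\beta_i\le\alpha$. Outside $I$, both $u$ and $\alpha t(\rho)$ oscillate by at most $C\beta_i$ on $A_i$, and these errors sum to at most $C\delta$. So it suffices to treat $I$.

On $I$ we have $z_i=\alpha+O(\alpha^2)$ and $m_i\le C\alpha$. Let $\varphi_t$ be the geodesic flow on the unit tangent bundle of $N$. By Lemma \ref{lem:par},
\[
d\Big(\xi_{i+1}/z_{i+1},\ \varphi_{\alpha(\Theta(x_{i+1})-\Theta(x_i))}(\xi_i/z_i)\Big)\le C\alpha^2 .
\]
There are at most $Cb/\alpha$ steps. By \eqref{eq:Theta}, every sum of consecutive time steps has absolute value at most $b+C$, and $\varphi_t$ is $C_b$-Lipschitz for such times. So the accumulated error is at most $C_b\alpha$. Finally, replacing $\alpha\Theta$ by $\alpha t(\rho)$ plus a constant costs $O(\alpha)$.
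\end{proof}

\section{Blow-up analysis for maps from non-collapsed manifolds}\label{sec:blow}

\subsection{The bubble-neck decomposition}

We pass to subsequences freely. Let $f_j$ be the function $f$ associated with $u_j$. The measures $\mu_j=f_j^4\,dV$ are scale invariant and have bounded mass. By Lemma \ref{lem:eps}, choose $\eps_1>0$ such that $\mu_j(B_s(x))\le\eps_1$ and $s\le 1$ imply $sf_j(x)\le\eps/2$. Here $\eps$ is the constant of Proposition \ref{prop:neck}.

Start with the root, and suppose that a vertex $(x_j,\lambda_j)$ has been chosen. The rescaled spaces converge to a space $X$, and $\mu_j$ converges weakly to a measure $\mu$. Away from the finite set of atoms of mass at least $\eps_1$, the functions $\lambda_jf_j$ are locally uniformly bounded.

Let $z$ be such an atom, with mass $\mathfrak m$, and let $z_j\to z$. Choose a small $\delta$ with $\mu(\overline B_{4\delta}(z))\le\mathfrak m+\eps_1/4$. Among the closed balls centered in $\overline B_{\delta\lambda_j}(z_j)$ with $\mu_j$-measure at least $\mathfrak m-\eps_1/2$, take one of least radius. Its center $x_j'$ and radius $\lambda_j'$ define a child vertex. Then $\lambda_j'/\lambda_j\to0$ and $x_j'\to z$.

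For large $j$, the annulus $A(\lambda_j',\delta\lambda_j)$ around $x_j'$ has measure less than $\eps_1$. Therefore
\begin{equation}\label{eq:small}
\rho f_j\le\eps\quad\text{on }A(2\lambda_j',\delta\lambda_j/2).
\end{equation}
By minimality, all atoms at the child vertex have mass at most $\mathfrak m-\eps_1/2$. So the construction ends after finitely many steps.

For large $\kappa$ and $j$, the complement of the necks $\cN_j^\nu(\kappa)$ consists of one \emph{thick part} for each vertex. The thick part of $\nu$ lies in $B_{\kappa\lambda_j^\nu}(x_j^\nu)$, and on it
\begin{equation}\label{eq:thick}
f_j\le C(\kappa)/\lambda_j^\nu ,
\end{equation}
where $C(\kappa)$ may depend on the sequence but not on $j$.

\subsection{The generalized energy identity}

\begin{proof}[Proof of Theorem \ref{thm:main}]
On a rescaled thick part, $\nabla u_j$ and $\Delta u_j$ are bounded. By the Caccioppoli inequality, $\tau(u_j)$ is bounded in $W^{1,2}$. So $u_j$ converges uniformly to a map $\omega^\nu$. By (G5) and boundedness, $\tau(u_j)$ and $\la\nabla u_j^k,\nabla u_j^l\ra$ converge strongly in every $L^p$ with $p<\infty$. The same then holds for $\Delta u_j=\tau(u_j)+\II(du_j,du_j)$. Thus \eqref{eq:sys} passes to the limit, and the integrals of $|\Delta u_j|^2$ and $|\nabla u_j|^4$ over the thick parts converge.

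By \eqref{eq:small}, Proposition \ref{prop:neck} applies to each neck, with $r$ comparable to $\lambda_j^\nu$ and $rR=\lambda_j^\nu\lambda_j^{\nu'}$. Part (a) gives $(\alpha_j^\nu)^2L_j^\nu\le C$, so $\alpha_j^\nu\to0$ and \eqref{eq:complete} follows. The integral of $G^2$ over $\cN_j^\nu(1)\setminus\cN_j^\nu(\kappa)$ is $O(\log\kappa)$. Hence part (b) gives
\[
\int_{\cN_j^\nu(\kappa)}|\Delta u_j|^2=(\alpha_j^\nu)^2L_j^\nu+O(\kappa^{-1/4})+o(1),\qquad
\int_{\cN_j^\nu(\kappa)}|\nabla u_j|^4=O(\kappa^{-1/4})+o(1).
\]
Letting $j\to\infty$ and then $\kappa\to\infty$ proves \eqref{eq:identity} and the identity for $|\nabla u_j|^4$.

The approximation by geodesics is part (c). By (a) and (G4), the oscillation of $\omega^\nu$ on $A(s,2s)$ is $O(s^{-1/4})$ as $s\to\infty$. The oscillation of $\omega^{\nu'}$ on $A(s,2s)$ around the attaching point is $O(s^{1/4})$ as $s\to0$. So both limiting values exist. If $\ell^\nu<\infty$, apply (c) to the whole of $\cN_j^\nu(\kappa)$, and let $j\to\infty$ and then $\kappa\to\infty$. This yields the joining geodesic.

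Suppose finally that $\mathrm{Ric}_{g_j}=c_jg_j$. The $c_j$ are bounded, by volume comparison. Each $X^\nu$ is an Einstein orbifold with finitely many singular points \cite{An,BKN,CN}, and it is Ricci-flat unless $\nu$ is the root. Bochner's formula gives
\[
\int|\nabla^2u_j|^2=H(u_j)-c_j\int|\nabla u_j|^2 .
\]
By \eqref{eq:bound}, $\int|\nabla u_j|^2$ converges to the Dirichlet energy of the weak limit. The same Bochner identity holds for each $\omega^\nu$. Indeed, $E(\omega^\nu)<\infty$ by lower semicontinuity. Cutting off on a dyadic annulus $A$ near an exceptional point or near infinity produces an error at most $C\|\nabla\omega^\nu\|_{L^4(A)}\|\nabla^2\omega^\nu\|_{L^2(A)}$, which tends to zero. The identity for $E$ follows.
\end{proof}

\subsection{Homogeneous targets}

\begin{proof}[Proof of Theorem \ref{thm:hom}]
Use the notation of Section \ref{sec:neck}, with $k=n/2$ and $\chi=\chi_{s_k}$. Let $Y$ be a vector field on $N$ generated by the transitive group. Insert $V=\chi\,Y(u)$ in \eqref{eq:var}. The group preserves the Lagrangian pointwise, so the terms with no derivative on $\chi$ cancel. What remains is
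\[
\Big|\int\la\tau,Y(u)\ra\Delta\chi\Big|\le C\int|\nabla\chi||\nabla u|(|\tau|+|\nabla u|^2)\le Cm_k^2 .
\]
By \eqref{eq:flux} and Lemma \ref{lem:par}, $|\la\xi_k,Y(p_k)\ra|\le Cm_k^2$. Finitely many such fields span every tangent space of $N$, so $|\xi_k|\le Cm_k^2$. Now \eqref{eq:const} gives $\alpha\le C(\alpha^2+\beta_k^2)$. Since $\alpha\to0$ along the sequence, $\alpha\le C\beta_k^2\le C(r/R)^{1/4}$. Thus $\alpha_j^\nu L_j^\nu\to0$, and Theorem \ref{thm:main} gives both conclusions.
\end{proof}

\section{Geometry of degenerating Einstein manifolds}\label{sec:geo}

Let $M_j$ be as in Theorem \ref{thm:fail}. From now on, constants may depend on all fixed choices, but not on $j$.

By \cite{An,BKN,CN}, a subsequence converges to an Einstein orbifold $M_\infty$. The convergence is smooth away from the finite nonempty set $\mathcal S$ where the curvature blows up. At each point of $\mathcal S$, some rescaling converges smoothly to a non-flat Ricci-flat ALE manifold with one end; see also \cite[Theorem 2.1]{CZ}. By volume comparison, its group at infinity and the orbifold group of the point are nontrivial.

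We select two open manifolds $X_1,X_2$, with centers $y_j^i\in M_j$ and scales $r_j^1\le r_j^2$.
\begin{itemize}
\item If $\mathcal S$ has at least two points, $X_1$ and $X_2$ are such ALE manifolds at different points.
\item Otherwise $X_1$ is such an ALE manifold, $X_2=M_\infty\setminus\mathcal S$, and $r_j^2=1$.
\end{itemize}
There are embeddings $\Phi_j^i$ of an exhaustion of $X_i$ into $M_j$ under which $(r_j^i)^{-2}g_j$ converges smoothly. Each $X_i$ is diffeomorphic to the interior of a compact domain $W_i\subset X_i$ with boundary $S^3/\Gamma_i$, where $\Gamma_i\ne1$. The next two lemmas are proved in the appendix.

\begin{lem}\label{lem:top}
For $i=1,2$ there are $q\in\{1,2\}$ and a cyclic group $\mathbb A$ such that the map $H^q(W_i,\partial W_i;\mathbb A)\to H^q(W_i;\mathbb A)$ is nonzero.
\end{lem}

\begin{lem}\label{lem:conf}
The conformal Killing fields of $X_i$ form the Lie algebra of a compact connected group of isometries of $X_i$.
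\end{lem}

Put $\rho_i=r_j^i+d(\cdot,y_j^i)$ and $n_j=\log(1/r_j^1)\to\infty$. We push a smooth compactly supported density $F$ on $X_i$ forward to $M_j$ by $\Phi_j^i$, and write $GF(x)=\int G(x,\cdot)F$. By (G3),
\begin{equation}\label{eq:GF}
|GF|\le C_F\,\rho_i^{-2},\qquad\text{and}\qquad|GF|\le C_F\,r_j^i\rho_i^{-3}\quad\text{if }\textstyle\int F=0 .
\end{equation}
Fix nonnegative densities $\mathsf m_i$ of this kind with integral one, and set $\Upsilon_j=G(\mathsf m_1-\mathsf m_2)$. On a ball of fixed small radius around $y_j^1$ we have $G\mathsf m_1\ge c\rho_1^{-2}$ and $G\mathsf m_2\le C$. Hence
\begin{equation}\label{eq:Ups}
C^{-1}n_j\le\int\Upsilon_j^2\le Cn_j .
\end{equation}

\begin{lem}\label{lem:loss}
Let $u_j:M_j\to N$ be biharmonic with bounded energy. Suppose that there are smooth functions $\phi_j:M_j\to\R$ and a constant $c>0$ with
\[
|\Delta\phi_j|\le Cf_j^2,\qquad\Big|\int\phi_j\,(\mathsf m_1-\mathsf m_2)\Big|\ge c\sqrt{n_j}.
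\]
Then the last sum in \eqref{eq:identity} is positive, and the no neck property fails.
\end{lem}

\begin{proof}
Green's formula gives $c\sqrt{n_j}\le C\int|\Upsilon_j|f_j^2$. The integral of $\rho_i^{-2}$ over any ball of radius $s$ is at most $Cs^2$. So by \eqref{eq:thick} and \eqref{eq:GF}, the thick parts contribute at most $C(\kappa)$. On the necks we use the Cauchy--Schwarz inequality and \eqref{eq:Ups}, and obtain
\[
c\sqrt{n_j}\le C(\kappa)+C\sqrt{n_j}\Big(\sum_\nu\int_{\cN_j^\nu(\kappa)}f_j^4\Big)^{1/2}.
\]
As $j\to\infty$, the necks therefore keep an amount of energy bounded below independently of $\kappa$. Thus $\lim_j(\alpha_j^\nu)^2L_j^\nu>0$ for some $\nu$. On that neck $\ell^\nu=\infty$. The maps follow geodesic segments of any prescribed length there, so their oscillation does not tend to zero.
\end{proof}

\section{Energy loss for extrinsic biharmonic maps}\label{sec:ext}

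\subsection{The target}

Let $\widehat W_i=W_i/\partial W_i$ and $P=\widehat W_1\vee\widehat W_2\vee S^1$. Let $N$ be the double of a smooth regular neighborhood of $P$ in a Euclidean space. It is a closed manifold that retracts onto $P$. Fix any embedding $N\subset\R^K$.

The map $N\to P\to S^1$ defines an infinite cyclic cover $\pi:\tilde N\to N$, with generating deck transformation $\mathsf T$. Choose a smooth function $\theta$ on $\tilde N$ with $\theta\circ\mathsf T=\theta+1$. Then $(\pi,\theta)$ embeds $\tilde N$ as a periodic submanifold of $\R^{K+1}$. In particular $\tilde N$ has a uniform tubular neighborhood.

The corresponding cover of $P$ is a line with a copy of $\widehat W_1\vee\widehat W_2$ attached at each integer. Collapsing everything except the copy of $\widehat W_i$ at $0$ gives a map $\tilde N\to\widehat W_i$ which is constant outside a compact set. Lemma \ref{lem:top} therefore provides:
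\begin{itemize}
\item cohomology classes $c_i$ on $\tilde N$, of degree at most two, which vanish on the complement of a compact set;
\item smooth maps $\psi_i:W_i\to\tilde N$, equal to a common point $p$ near $\partial W_i$, with $\psi_i^*c_i\ne0$.
\end{itemize}

Let $W=W_i$ and $v\in W^{1,4}(W,\tilde N)$. By the Poincar\'e inequality, the averages of $v$ over small balls of radius $\delta$ lie close to $\tilde N$. Projecting them to $\tilde N$ gives a continuous map $v^\delta$. Its homotopy class is independent of small $\delta$, and this defines $v^*$ on cohomology. The first part of the next lemma is a form of a theorem of White \cite{Wh}.

\begin{lem}\label{lem:white}
\begin{itemize}
\item[(i)] If $v_l\rightharpoonup v$ in $W^{1,4}(W,\tilde N)$, then along a subsequence $v_l^*=v^*$ in degrees at most two.
\item[(ii)] If $\|\nabla v\|_{L^4}\le b$ and $v^*c_i\ne0$, then $\|\theta\circ v\|_{L^4(W)}\le C(b)$.
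\end{itemize}
\end{lem}

\begin{proof}
(i) We may assume that $|\nabla v_l|^4dV$ converges to a measure. Remove from $W$ small disjoint balls or half-balls around the finitely many atoms whose mass is at least a small threshold. Call the result $W'$. There is $\delta>0$ such that, for all large $l$, the maps $v_l^{\delta'}$ are defined on $W'$ for every $\delta'\le\delta$. Moreover $v_l^\delta\to v^\delta$ uniformly on $W'$. So $v_l^*$ and $v^*$ agree after restriction to $W'$. This restriction is injective in degrees at most three.

(ii) Otherwise, by the Poincar\'e inequality, there are such maps $v_l$ and integers $k_l$ with $|k_l|\to\infty$ for which $\mathsf T^{-k_l}v_l$ converges weakly to some $v$. By (i), $v_l^*c_i=(\mathsf T^{k_l}v^\delta)^*c_i$ along a subsequence. This vanishes for large $l$, because the image of $\mathsf T^{k_l}v^\delta$ leaves every compact set. That is a contradiction.
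\end{proof}

\subsection{The minimizers}

\begin{proof}[Proof of Theorem \ref{thm:fail}(a)]
Let $k_j=\lfloor\sqrt{n_j}\rfloor$. Let $\mathcal C_j$ be the set of $\tilde u\in W^{2,2}(M_j,\tilde N)$ such that
\[
(\tilde u\circ\Phi_j^1|_{W_1})^*c_1\ne0,\qquad(\mathsf T^{-k_j}\circ\tilde u\circ\Phi_j^2|_{W_2})^*c_2\ne0 .
\]
We first bound the infimum of $H(\pi\circ\tilde u)$ on $\mathcal C_j$. Average the functions $1-\chi_s$, centered at $y_j^1$, over the dyadic radii $s$ between $Cr_j^1$ and a small constant. The resulting function $\zeta_j$ equals $0$ near $\Phi_j^1(W_1)$ and $1$ near $\Phi_j^2(W_2)$. It satisfies
\[
\int|\Delta\zeta_j|^2\le Cn_j^{-1},\qquad\int|\nabla\zeta_j|^4\le Cn_j^{-3}.
\]
Fix a smooth curve $\gamma:\R\to\tilde N$ with $\gamma(0)=p$ and $\gamma(t+1)=\mathsf T\gamma(t)$. Use $\psi_1$ on $\Phi_j^1(W_1)$, use $\mathsf T^{k_j}\psi_2$ on $\Phi_j^2(W_2)$, and use $\gamma(k_j\zeta_j)$ elsewhere. This is an element of $\mathcal C_j$ with energy at most
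\[
C\big(1+k_j^2n_j^{-1}+k_j^4n_j^{-3}\big)\le C .
\]

For fixed $j$, a minimizing sequence is bounded in $W^{2,2}(M_j,\R^{K+1})$. This follows from \eqref{eq:bound}, Lemma \ref{lem:white}(ii), and the fact that $d\theta$ descends to $N$. By Lemma \ref{lem:white}(i), a weak limit $\tilde u_j$ belongs to $\mathcal C_j$, so it is a minimizer. Small variations preserve the constraints. Hence $u_j=\pi\circ\tilde u_j$ is a weakly extrinsic biharmonic map in $W^{2,2}$. In dimension four such maps are smooth; see \cite{W04}, and \cite{W07} or \cite[\S2.2]{CZ} for Riemannian domains. By \eqref{eq:bound}, $E(u_j)\le C$.

Put $\phi_j=\theta\circ\tilde u_j$, and take $\mathsf m_i$ supported in $W_i$. The chain rule gives $|\Delta\phi_j|\le Cf_j^2$. The $L^4$ norm of the gradient is scale invariant, so Lemma \ref{lem:white}(ii) applies uniformly in $j$. It gives
\[
\int\phi_j\mathsf m_1=O(1),\qquad\int\phi_j\mathsf m_2=k_j+O(1).
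\]
Lemma \ref{lem:loss} completes the proof.
\end{proof}

\section{Intrinsic biharmonic maps}\label{sec:int}

The functional $T$ is not coercive, so we argue differently. We construct maps into a flat torus which are biharmonic outside two compact regions and which embed these regions. We then change the target metric near the embedded images.

In the next two subsections we fix $X=X_i$, with metric $g$. On $X$ we write $g_j$ for the pulled-back rescaled metrics. Let $\mathsf K$ be the group of Lemma \ref{lem:conf}, with Lie algebra $\mathfrak k$. Choose a $\mathsf K$-invariant compact connected smooth domain $V\subset X$ so large that its conformal Killing fields are exactly $\mathfrak k$. This is possible because these spaces of fields are finite dimensional and decrease as $V$ grows. Let $V^+$ be a compact smooth domain containing $V$ in its interior. Take $\mathsf m_i$ to be $\mathsf K$-invariant and supported in $V$.

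\subsection{A divergence equation}

The next lemma combines a version of Ebin's slice \cite{Eb} with the weighted method of \cite{Co,De}. The slice is needed because the fields in $\mathfrak k$ need not be conformal for $g_j$.

\begin{lem}\label{lem:div}
After composing $\Phi^i_j$ with diffeomorphisms that tend smoothly to the identity, the following holds. Let $\vartheta_j$ be one-forms supported in $V$ and bounded in $C^\infty$, with $\int\vartheta_j(Y)\,dV_{g_j}=0$ for all $Y\in\mathfrak k$. Then for large $j$ there are smooth symmetric $g_j$-trace-free tensors $S_j$, supported in $V^+$ and bounded in $C^\infty$, with $\dv_{g_j}S_j=-\vartheta_j$.
\end{lem}

\begin{proof}
Let $\cK_gY$ be the trace-free part of $\frac12\mathcal L_Yg$. The trace-free Korn inequality \cite{Da} states that
\[
\|Y\|_{W^{1,2}(V)}\le C\|\cK_gY\|_{L^2(V)}\qquad\text{for }Y\perp\mathfrak k .
\]
So the natural boundary problem for $\cK_g^*\cK_g$ on $V$ is elliptic, with kernel $\mathfrak k$. In particular the $L^2(V)$-orthogonal projection $\Pi$ onto the image of $\cK_g$ is bounded on each $W^{k,2}(V)$.

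For a metric $g'$, let $\widehat{g'}$ be the conformal metric with volume form $dV_g$. At $Y=0$ and $g'=g$, the expression $\Pi\big(\widehat{(\exp Y)^*g'}\big)$ vanishes. Its derivative in $Y\in\mathfrak k^\perp$ there is $2\cK_g$, an isomorphism onto the image of $\Pi$. By the implicit function theorem and elliptic regularity, the expression vanishes for $g'=g_j$ and some $Y_j\to0$ in $C^\infty(V)$. Extend $Y_j$ to $X$ and compose $\Phi_j^i$ with $\exp Y_j$. We then have $\Pi\hat g_j=0$.

This condition is $\mathsf K$-invariant. So $\cK_{\hat g_j}Y=\frac12\mathcal L_Y\hat g_j$ is orthogonal to the image of $\cK_g$ for every $Y\in\mathfrak k$. For a general field $Y$, let $Y'$ be its component orthogonal to $\mathfrak k$ on $V$. For large $j$,
\[
\int_V\la\cK_{\hat g_j}Y,\cK_gY'\ra=\int_V\la\cK_{\hat g_j}Y',\cK_gY'\ra\ge c\|Y'\|^2_{W^{1,2}(V)} .
\]
The tensors $\cK_{\hat g_j}Y$ and $\cK_{g_j}Y$ differ only by the conformal factor. Hence
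\begin{equation}\label{eq:dual}
\Big|\int\vartheta_j(Y)\,dV_{g_j}\Big|=\Big|\int\vartheta_j(Y')\,dV_{g_j}\Big|\le C\|\cK_{g_j}Y\|_{L^2(V)} .
\end{equation}

Let $x$ be a boundary defining function of $V^+$, and put $\zeta=e^{-1/x}$. Apply the Riesz theorem in the closure of $\cK_{g_j}C^\infty(V^+)$ in $L^2(\zeta\,dV_{g_j})$. By \eqref{eq:dual}, this closure contains a tensor $b_j$ of norm at most $C$ with $\dv_{g_j}(\zeta b_j)=-\vartheta_j$. That is,
\begin{equation}\label{eq:divb}
\dv b_j=-x^{-2}b_j(\nabla x,\cdot)-\vartheta_j/\zeta .
\end{equation}

To obtain uniform smoothness we use that $g_j$ is Einstein, and hence Bach-flat. The linearized Bach operator at $g_j$ annihilates Lie derivatives of $g_j$ and conformal variations. So it annihilates $b_j$ in the sense of distributions. On trace-free tensors it is a nonzero multiple of $\Delta^2$, plus a third order operator applied to the divergence, plus lower order terms. Substituting \eqref{eq:divb} gives a system for $b_j$ with principal part $\Delta^2$.

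After rescaling a ball of radius $cx^2$ to unit size, the coefficients of this system are uniformly bounded in $C^\infty$. The weight $\zeta$ varies by a bounded factor on such a ball. Interior estimates give $|\nabla^kb_j|\le C_kx^{-4-2k}\zeta^{-1/2}$. Therefore $S_j=\zeta b_j$ extends smoothly by zero, with uniform bounds.
\end{proof}

\subsection{Biharmonic potentials}

Choose $o_j\in M_j$ at distance $(r_j^1)^{1/2}$ from $y_j^1$. For a smooth compactly supported density $F$ on $X$ with integral zero, put
\[
v_j^F=G(GF)-G(GF)(o_j).
\]
Then $\Delta^2v_j^F\,dV=F$. By \eqref{eq:GF} and (G3), in the original metric of $M_j$,
\begin{equation}\label{eq:v}
|G(GF)|+\rho_i|\nabla v_j^F|+\rho_i^2|\Delta v_j^F|\le C_F\,r_j^i/\rho_i .
\end{equation}
It follows that $v_j^F$ is uniformly small outside $\Phi_j^i(V')$ when the compact set $V'\subset X$ and then $j$ are large. For an ALE space this is the first bound in \eqref{eq:v}. For $X=M_\infty\setminus\mathcal S$ it follows from the gradient bound, since $o_j$ tends to the singular point.

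By elliptic estimates and a diagonal argument, we may assume that $v_j^F\circ\Phi_j^i\to v^F$ in $C^\infty_{loc}(X)$ for every $F$. The map $F\mapsto v^F$ is linear and continuous. It sends $\Delta^2\phi\,dV_g$ to $\phi$ for $\phi\in C_c^\infty(X)$, because the corresponding statement holds on $M_j$ for large $j$.

\begin{lem}\label{lem:emb}
There are a compact domain $V'$ containing $V^+$ in its interior, and densities $F^1,\dots,F^d$ of integral zero supported in $V$, with the following properties. Write $v_j=(v_j^{F^a})_a$ and $v=(v^{F^a})_a$.
\begin{itemize}
\item[(i)] $\mathsf K$ acts on $(F^1,\dots,F^d)$ by orthogonal matrices.
\item[(ii)] $v$ embeds $V'$, and $\Delta v$ is nowhere tangent to $v(V')$.
\item[(iii)] For large $j$, the distance from $v(V^+)$ to $v_j(M_j\setminus\Phi_j^i(V'))$ has a positive lower bound.
\end{itemize}
\end{lem}

\begin{proof}
Let $\mathcal F$ be the space of densities of integral zero, supported in $V$, whose $\mathsf K$-orbits span finite dimensional spaces. By the Peter--Weyl theorem, it is dense among all densities of integral zero supported in $V$. We claim that the $v^F$ with $F\in\mathcal F$ realize arbitrary 2-jets at any finite set of points.

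Otherwise some distribution $\Xi\ne0$ of order at most two, supported at these points, annihilates all of them. Define a distribution $w$ on $X$ by
\[
w(F)=\Xi\big(v^{F-(\int F)\mathsf m_i}\big).
\]
Then $\Delta^2w=\Xi$, and $w=0$ in the interior of $V$. Einstein metrics are analytic, so $w$ is analytic off the finite set, and hence vanishes there. But the bi-Laplacian of a nonzero distribution with finite support has order at least four. So $w=0$ and $\Xi=0$, which proves the claim.

By compactness, finitely many of these functions form a map $v'$ with $|v'|\ge1$ on $V^+$. Choose $V'$ so large that $|v_j'|\le1/2$ outside $\Phi_j^i(V')$ for large $j$. This gives (iii). By the claim and compactness again, adding finitely many functions gives (ii). Finally, take an orthonormal basis, for an invariant inner product, of the $\mathsf K$-invariant span of all the chosen densities. This gives (i) and preserves (ii) and (iii).
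\end{proof}

\subsection{Construction of the target metric}

\begin{proof}[Proof of Theorem \ref{thm:fail}(b)]
Let $v_j^1$ and $v_j^2$ be the maps of Lemma \ref{lem:emb} for $X_1$ and $X_2$. Put
\[
\phi_j=n_j^{-1/2}G\Upsilon_j,\qquad U_j=(v_j^1,v_j^2,\phi_j).
\]
Then $\Delta\phi_j=-n_j^{-1/2}\Upsilon_j$ and $|\nabla\phi_j|\le Cn_j^{-1/2}(\rho_1^{-1}+\rho_2^{-1})$. By \eqref{eq:Ups} and \eqref{eq:v},
\begin{equation}\label{eq:U}
\int|\Delta U_j|^2+|\nabla U_j|^4\le C,\qquad\int\phi_j(\mathsf m_1-\mathsf m_2)=n_j^{-1/2}\int\Upsilon_j^2\ge c\sqrt{n_j}.
\end{equation}
Regard $U_j$ as a map into a flat torus $(\mathbb T,h_0)$. We take period $1$ in the last coordinate, and periods much larger than $\sup|v_j^i|$ in the others.

Along a subsequence, $U_j\circ\Phi_j^i$ converges smoothly on compact sets. The limit is $(v^1,0,\mathrm{const})$ for $i=1$ and $(0,v^2,\mathrm{const})$ for $i=2$. By Lemma \ref{lem:emb}, the images of neighborhoods of the two sets $V^+$ have disjoint normal tubes of a fixed small radius, and no other part of $M_j$ is mapped into these tubes. We modify $h_0$ in each tube. Use coordinates $(x,z)$, where $z$ is a normal vector at $U_j(x)$, and use the rescaled metric on the domain. Let $\eta(z)$ be a radial cut-off function on the tube, equal to one near $z=0$.

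\emph{The tangential equation.} Let $\vartheta_j=\la\Delta^2U_j,dU_j\ra$, which is supported in $V$. For $Y\in\mathfrak k$ we have $\mathcal L_Y\mathsf m_i=0$ and $\mathcal L_YF^a=\sum_bc_{ab}F^b$, with $(c_{ab})$ skew-symmetric. Integration by parts gives
\[
\int\vartheta_j(Y)\,dV_{g_j}=-\sum_{a,b}c_{ab}\int v_j^{F^a}F^b=-\sum_{a,b}c_{ab}\int_{M_j}(GF^a)(GF^b)=0 .
\]
Let $S_j$ be given by Lemma \ref{lem:div}. Write $\tau=\Delta U_j$, let $\tau^\perp\ne0$ be its normal part, and set $\mathbf n=\tau^\perp/|\tau^\perp|^2$. Define
\[
h_j'=h_0+\eta(z)\la z,\mathbf n(x)\ra S_j ,
\]
where $S_j$ is pulled back to the tube by $(x,z)\mapsto x$. If the tubes are thin, these metrics are uniformly positive.

Along the image, $h_j'=h_0$. The difference $\mathcal D$ of the two Levi-Civita connections satisfies there
\[
\mathcal D(dU_jY,dU_jY')=-\tfrac12S_j(Y,Y')\mathbf n,\qquad\la\mathcal D(dU_jY,\tau),dU_jY'\ra=\tfrac12S_j(Y,Y').
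\]
Since $S_j$ is trace-free, the tension field is still $\tau$.

For a map $u$, let $\tau_2=\mathrm{tr}(\nabla^u)^2\tau+R^N(\tau,u_a)u_a$ be the bitension field. Jiang's stress-energy tensor
\[
\Sigma(Y,Y')=\big(\tfrac12|\tau|^2+\la du,\nabla^u\tau\ra\big)g(Y,Y')-\la du\,Y,\nabla^u_{Y'}\tau\ra-\la du\,Y',\nabla^u_Y\tau\ra
\]
satisfies $\dv\Sigma=-\la\tau_2,du\ra$; see \cite{LMO}. Passing from $h_0$ to $h_j'$ changes this tensor by $-S_j$. Its divergence becomes $-\vartheta_j-\dv S_j=0$. So the bitension field $\Psi$ of $U_j$ with respect to $h_j'$ is normal to the image. It is supported in $V^+$.

\emph{The normal equation.} On the normal bundle define the symmetric form
\[
Q=|dU_j|^{-2}\big(\Psi\otimes\mathbf n+\mathbf n\otimes\Psi-\la\Psi,\tau^\perp\ra\,\mathbf n\otimes\mathbf n\big).
\]
It satisfies $|dU_j|^2Q(\tau^\perp,\cdot)=\Psi$. Let $h_j=e^{\eta(z)Q(z,z)}h_j'$. The metric and its connection are unchanged along the image. By the formula for a conformal change, the curvature term in the bitension field changes by $-|dU_j|^2Q(\tau^\perp,\cdot)=-\Psi$. Thus $U_j:M_j\to(\mathbb T,h_j)$ is intrinsic biharmonic on all of $M_j$.

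\emph{A single target.} The metrics $h_j$ are bounded in $C^\infty$ and uniformly positive, so a subsequence converges to a metric $h_\infty$. Fix smooth functions $\eta_j:S^1\to[0,1]$ with disjoint supports, with $\eta_j=1$ near a point $s_j$. Pass to a subsequence of the $h_j$, relabeled by $j$, which converges so fast that
\[
ds^2+h_\infty+\sum_j\eta_j(s)(h_j-h_\infty)
\]
is a smooth metric on $N=\mathbb T\times S^1$. Near $\mathbb T\times\{s_j\}$ it is the product $h_j+ds^2$. Hence $u_j=(U_j,s_j)$ is intrinsic biharmonic.

Embed $N$ isometrically in some $\R^K$. Then $E(u_j)\le C$ by \eqref{eq:U} and \eqref{eq:bound}. Since $\phi_j$ modulo $1$ is a fixed smooth function of $u_j$, we have $|\Delta\phi_j|\le Cf_j^2$. Now \eqref{eq:U} and Lemma \ref{lem:loss} complete the proof.
\end{proof}

\begin{rem}
By \eqref{eq:v} and the gradient bound for $\phi_j$, the only nonconstant limit maps in this example are those on $X_1$ and $X_2$. So the loss of energy is not caused by multiple bubbling.

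One may also take $\phi_j=G\Upsilon_j/(2\int\Upsilon_j^2)$. The coordinate $\phi_j$ modulo $1$ then becomes constant on each limit map, and its values on $X_1$ and $X_2$ differ by $1/2$. In that case the union of the images of the weak limit and the bubbles is disconnected.
\end{rem}

\appendix
\section{Proofs of Lemma \ref{lem:top} and Lemma \ref{lem:conf}}

For an ALE manifold, the following argument is essentially that of Chow, Freedman, Shin and Zhang \cite{CFSZ}. A compact orbifold requires an additional step.

\begin{proof}[Proof of Lemma \ref{lem:top}]
Write $W=W_i$ and $\Gamma=\Gamma_i$, and suppose that all the maps in question vanish.

In degree one they are injective, because $\partial W$ is connected. So $H_1(\widehat W;\Z)=H_1(W,\partial W;\Z)=0$. Hence $F=H_1(W;\Z)$ is a quotient of $\Gamma^{ab}$. Also $W$ is orientable, since $w_1$ vanishes on the boundary.

In degree two, $H^2(W;\mathbb A)\to H^2(\partial W;\mathbb A)$ is injective for every cyclic $\mathbb A$. Thus $b_2(W)=0$ and $H^2(W;\Z)\cong F$. By duality $H^3(W;\Z)=0$. So $\chi(W)=1$, the signature of $W$ is zero, and there is an exact sequence
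\[
0\to H^2(W;\Z)\to H^2(\partial W;\Z)\cong\Gamma^{ab}\to F\to0 .
\]
The first map stays injective modulo every integer. Its image is therefore a pure subgroup of a finite abelian group, and hence a direct summand. So $\Gamma^{ab}\cong F\oplus F$.

By the classification of spherical space forms \cite{Sc}, $\Gamma$ is then conjugate in $O(4)$ to a binary dihedral or the binary icosahedral subgroup of $SU(2)$. Let $k\ge4$ be the rank of its Dynkin diagram. The minimal resolution $W_0$ of $\mathbb C^2/\Gamma$ carries a hyperk\"ahler ALE metric \cite{Kr}. It has Euler characteristic $k+1$ and signature $-k$. Orient $W$ so that $\partial W=-\partial W_0$.

The Gauss--Bonnet and signature formulas (see \cite{Na}) give
\[
\frac1{4\pi^2}\int\Big(2|\mathcal W^+|^2+\frac{\mathrm{scal}^2}{24}\Big)=2\chi(W)+3\,\mathrm{sign}(W)\pm\frac2{|\Gamma|}+3\eta(\partial W).
\]
Here $\mathcal W^+$ is the self-dual Weyl tensor, and the eta invariant changes sign with the orientation. The sign $\pm$ is $+$ for a compact Einstein orbifold and $-$ for a Ricci-flat ALE manifold.

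For $W_0$ the left side vanishes, so $3\eta(\partial W_0)=k-2+2/|\Gamma|$. For $W$ the right side is therefore $4-k-4/|\Gamma|<0$ in the ALE case, which is impossible. In the compact case it is $4-k$. So $k=4$, and $\widehat W=M_\infty$ is Ricci-flat with $\mathcal W^+=0$.

In this last case $\Lambda^+$ is flat, and $\Gamma\subset SU(2)$ acts trivially on it at the singular point. Let $O$ be the universal cover of the topological space $\widehat W$. If $O$ were noncompact, it would contain a line and split isometrically \cite{BZ}. This is impossible, since it has isolated singular points. So the cover has finite degree $d$.

On $O$ the flat bundle $\Lambda^+$ is trivial, and the Weitzenb\"ock formula gives $b^+(O)=3$. On the other hand $\chi(O)=2d$ and $b_1(O)=b_3(O)=0$. The displayed formula, applied to $O$ with its $d$ singular points, gives $\mathrm{sign}(O)=0$. Hence $b^+(O)=d-1$, and $d=4$. A group of order four is abelian, which contradicts $H_1(\widehat W;\Z)=0$.
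\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:conf}]
Let $\mathcal L_Yg=2\phi g$. Since $g$ is Einstein, $\nabla^2\phi=-\frac{\mathrm{scal}}{12}\phi g$.

Suppose that $X_i$ is ALE. It does not split, so $\phi$ is constant. Evaluating $Y|\mathrm{Rm}|^2=-4\phi|\mathrm{Rm}|^2$ at a maximum point of $|\mathrm{Rm}|$ gives $\phi=0$. Thus $Y$ is a Killing field. The isometry group is compact, because it preserves the compact set of these maximum points.

Suppose that $X_i=M_\infty\setminus\mathcal S$, with one singular point. Conformal Killing fields correspond to parallel sections of a smooth connection, so $Y$ extends across the origin of the orbifold chart. Then $\int\phi=0$. If $\phi\not\equiv0$, integration of the traced equation against $\phi$ gives $\mathrm{scal}>0$. Integrating the equation along geodesics from a maximum point, as in Obata's theorem, shows that $M_\infty$ is a spherical suspension of a spherical space form. Such a space has zero or two singular points, a contradiction. So $Y$ is a Killing field of the compact orbifold $M_\infty$, whose isometry group is compact.
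\end{proof}

\end{document}
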